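\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\free}{\mathbb{F}}
\newcommand{\ffa}{\mathcal{A}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rc}{\mathcal{RC}(\mathcal{A})}
\newcommand{\prc}{\mathbb{P}\mathcal{RC}(\mathcal{A})}
\newcommand{\mrc}{\mathcal{MRC}(\mathcal{A})}
\newcommand{\ov}{\overline}

\begin{document}
\title{North-south dynamics on relative currents by counting tiles}
\author{Claude}
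\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gupta's theorem on the uniform north-south dynamics of relative fully irreducible outer automorphisms on relative currents. The theorem follows from one counting estimate, applied to the outer automorphism and to its inverse.
\end{abstract}
\maketitle

\section{Introduction}

A pseudo-Anosov mapping class acts on the space of projective measured laminations with north-south dynamics. For the outer automorphism group $\Out(\free)$ of a finite rank free group $\free$, one place to look for the same behavior is the space of \emph{currents}, modeled on Bonahon's geodesic currents for surfaces \cite{Bon}. Martin \cite{Mar} showed that an atoroidal fully irreducible element has uniform north-south dynamics on projective currents. Uyanik \cite{Uya} later gave two complete proofs.

To treat outer automorphisms that preserve a free factor system $\ffa$, Gupta \cite{Gup} introduced the space $\prc$ of \emph{projective relative currents}. She considered the closure $\mrc\subset\prc$ of the conjugacy classes that are \emph{$\ffa$-separable}, meaning that they lie in some non-trivial free factor system containing $\ffa$ but not in $\ffa$ itself. Write $\zeta(\ffa)$ for the number of members of $\ffa$ plus the rank of a cofactor. Her main result, which she applied to the relative free factor complex in \cite{Gup2}, is the following.

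\begin{thmA}[\cite{Gup}]
Suppose that $\ffa$ is a non-trivial free factor system with $\zeta(\ffa)\geq 3$ and that $\Phi\in\Out(\free,\ffa)$ is fully irreducible relative to $\ffa$. Then $\Phi$ has exactly two fixed points $[\eta^+]$ and $[\eta^-]$ in $\mrc$. As $n\to\infty$, the maps $\Phi^{\pm n}$ converge to $[\eta^\pm]$ uniformly on compact subsets of $\mrc\setminus\{[\eta^\mp]\}$.
\end{thmA}

The proof in \cite{Gup} constructs $\eta^\pm$ from a theory of non-primitive substitutions. It then follows the \emph{goodness} of a circuit, a notion from \cite{Mar,BFH1}, under forward and backward iteration. This uses Brinkmann's growth estimates \cite{Bri} and the convergence criteria of Lustig and Uyanik \cite{LU}. Guerch's theorem for relatively atoroidal outer automorphisms \cite{Gue} has a similar plan. Uyanik's second proof in the absolute case relies on $\mathbb R$-trees and the intersection form.

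In this paper we prove Theorem A without these tools. Let $\Psi$ be a suitable power of $\Phi$, let $\eta(\gamma)$ be the weight that a relative current gives to a path $\gamma$, and let $\|\eta\|$ be its length. We show that for given $\gamma$ and $\epsilon>0$, and for all large $n$,
\begin{equation}\label{E:main}
\bigl|\,(\Psi^n\eta)(\gamma)-\eta^+(\gamma)\,\|\Psi^n\eta\|\,\bigr|\;\leq\;\epsilon\,\bigl(\|\Psi^n\eta\|+\|\eta\|\bigr)
\qquad\text{for all }[\eta]\in\mrc .
\end{equation}
So $\Psi^n[\eta]$ is near $[\eta^+]$ if $\Psi^n\eta$ is at least as long as $\eta$. The same estimate for $\Psi^{-1}$ puts $[\eta]$ near $[\eta^-]$ if $\eta$ is at least as long as $\Psi^n\eta$. One of the two always happens, and this is north-south dynamics. In particular we never have to prove that a given current grows.

To obtain \eqref{E:main} we cut a circuit into long blocks. After enough iterations each block consists of \emph{tiles}, that is, iterated images of edges, together with a negligible remainder. Cancellation between the blocks damages at most two tiles in each.

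The main outside input is the existence and basic structure of completely split train track maps (Facts~\ref{F:CT}), on which \cite{Gup} also rests. The other inputs are classical and are stated in Sections 2 and 3. Three of our lemmas are known, and we prove them for completeness. Lemma~\ref{L:uniform} is due to Handel and Mosher \cite[Part I, Lemma 1.54]{HM}, whose induction we follow. Lemma~\ref{L:power} is the Whitehead graph argument of \cite{Mar} and \cite[Section 3.7]{Gup}. Lemma~\ref{L:stable} recovers the stable current of \cite{Gup} by a direct Perron-Frobenius computation; compare \cite[Chapter 5]{Que}. What we believe to be new is the estimate \eqref{E:main} and the deduction of the theorem from it.

\subsection*{Plan of the paper}
Sections 2 and 3 contain background on train track maps and relative currents. The currents $\eta^\pm$ are constructed in Section 4. Section 5 has two lemmas on the iterates of paths and circuits. In Section 6 we prove \eqref{E:main} and Theorem A.

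\section{Preliminaries}

\subsection{Marked graphs and bounded cancellation}
A \emph{marked graph} is a finite connected graph $G$ with no valence one vertex, whose fundamental group is identified with $\free$. A \emph{path} is a finite reduced edge path, possibly trivial, and $\ov\sigma$ is the reverse of $\sigma$. We identify a non-trivial conjugacy class with its \emph{circuit}, the cyclically reduced loop that represents it. A subpath of a circuit may wind around it several times. Maps of graphs send vertices to vertices, and $[h(\sigma)]$ is the tightened image of $\sigma$ under $h$.

\begin{lemma}[Bounded cancellation \cite{Coo}]\label{L:BCC}
Let $h$ be a homotopy equivalence between marked graphs. There is a constant $b$ such that, for every subpath $\kappa$ of a path or circuit $\sigma$, at most $b$ edges at each end of $[h(\kappa)]$ fail to survive in $[h(\sigma)]$.
\end{lemma}

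Since $h$ lifts to a quasi-isometry of universal covers, $[h(\kappa)]$ is long whenever $\kappa$ is long.

\subsection{Free factor systems}\label{S:ffs}
A \emph{free factor system} is a set $\ffa=\{[A_1],\dots,[A_p]\}$ of conjugacy classes of non-trivial subgroups with $\free=A_0*A_1*\dots*A_p$ for some possibly trivial \emph{cofactor} $A_0$. It is \emph{non-trivial} unless it is $\emptyset$ or $\{[\free]\}$. We put $\zeta(\ffa)=p+\operatorname{rank}A_0$. A system \emph{carries} the elements that are conjugate into its members, and \emph{contains} another system if each member of the latter is conjugate into one of its members. A subgraph of a marked graph \emph{realizes} the system given by its non-contractible components.

The stabilizer of $\ffa$ is $\Out(\free,\ffa)$. An element of it is \emph{fully irreducible relative to $\ffa$} if the only systems that contain $\ffa$ and are preserved by a positive power are $\ffa$ and $\{[\free]\}$. From now on $\ffa$ and $\Phi$ are as in Theorem A.

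Choose bases of $A_1,\dots,A_p$. Let $\mathcal C$ be the finite set of conjugacy classes of these basis elements and of the products of two elements from the same basis. A finitely generated group acting on a tree has a fixed point if its generators and their pairwise products do \cite[I.6.5]{Ser}. Hence a free factor system contains $\ffa$ if and only if it carries $\mathcal C$. Every set of conjugacy classes is carried by a unique smallest free factor system \cite[Corollary 2.6.5]{BFH2}. So for each conjugacy class there is a unique smallest system that carries it and contains $\ffa$.

\subsection{Completely split train track maps}
Let $\phi\colon G\to G$ be a homotopy equivalence. A decomposition $\sigma=\sigma_1\cdots\sigma_j$ of a path is a \emph{splitting} if the concatenation $[\phi^n(\sigma_1)]\cdots[\phi^n(\sigma_j)]$ is reduced for all $n\geq0$. A non-trivial path $\rho$ is a \emph{Nielsen path} if $[\phi(\rho)]=\rho$. It is \emph{indivisible} if it is not a concatenation of shorter Nielsen paths.

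\begin{facts}\label{F:CT}
There is $q\geq1$, depending only on the rank of $\free$, such that $\Psi=\Phi^q$ is represented by a homotopy equivalence $\phi\colon G\to G$ with an invariant subgraph $K$ realizing $\ffa$ and with the following properties. Here $H$ is the union of the edges not in $K$.
\begin{enumerate}
\item For unoriented edges $e,e'$ of $H$, let $M_{ee'}$ be the number of times $\phi(e)$ crosses $e'$. The matrix $M$ is primitive, with Perron-Frobenius eigenvalue $\lambda>1$.
\item For each edge $e$ of $H$, the path $\phi(e)$ begins and ends with edges of $H$, and it splits into edges of $H$ and paths in $K$. If $\kappa$ is a non-trivial path in $K$ with both endpoints on $H$, then so is $[\phi(\kappa)]$.
\item Up to reversal, at most one indivisible Nielsen path $\rho$ crosses $H$. The first edges of $\rho$ and $\ov\rho$ are distinct oriented edges of $H$, and some endpoint of $\rho$ is not in $K$.
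\item For each path $\sigma$ there is $n$ such that $[\phi^n(\sigma)]$ splits into edges of $H$, copies of $\rho$ and $\ov\rho$, and paths in $K$.
\end{enumerate}
\end{facts}

These are standard properties of a completely split train track map in which a filtration element realizes $\ffa$; see \cite[Part I, Section 1.5]{HM}. Such a map exists by \cite[Theorem 4.28, Lemma 4.42]{FH}, and $H$ is its top stratum. Full irreducibility forces $K$ to realize $\ffa$. The stratum $H$ is exponentially growing, since otherwise it would be a single edge and $\zeta(\ffa)$ would be $2$. Item (2) holds for all relative train track maps \cite[Section 5]{BH}. Item (3) is \cite[Corollary 4.19]{FH} together with \cite[Part I, Fact 1.42]{HM}, and (4) is \cite[Lemma 4.25]{FH}. Note that (4) gives no bound on $n$.

We fix this notation for the rest of the paper. If there is no path $\rho$, every mention of it should be ignored.

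\begin{definition}
An \emph{$m$-tile} is a path $[\phi^m(e)]$, where $e$ is an oriented edge of $H$; the term comes from \cite{BFH2}. A path is \emph{$H$-split} if it has a splitting as in Facts~\ref{F:CT}(4). The \emph{length} $\|\sigma\|$ of a path or circuit is the number of its edges that lie in $H$.
\end{definition}

By Facts~\ref{F:CT}(2), every tile splits into edges of $H$ and paths in $K$, and the tightened image of an $H$-split path is $H$-split.

\section{Relative currents}

\subsection{Definition and coordinates}
We recall the definitions of \cite{Gup}. Let $\mathbf Y$ be the space of unordered pairs of distinct points of $\partial\free$ that do not both lie in the boundary of one conjugate of some $A_i$. A \emph{relative current} is an $\free$-invariant Radon measure on $\mathbf Y$. Relative currents form a cone $\rc$ with the weak-$*$ topology, and $\Out(\free,\ffa)$ acts on it by linear homeomorphisms. The space of rays of this cone is $\prc$.

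The points of $\mathbf Y$ are the lines in the universal cover of $G$ that cross a lift of $H$. Let $\mathcal P$ be the set of paths in $G$ that cross $H$. For $\gamma\in\mathcal P$, the lines through a fixed lift of $\gamma$ form a compact open set, whose measure we denote by $\eta(\gamma)$. Every compact open subset of $\mathbf Y$ is a finite disjoint union of such sets. Thus $\rc$ is the closed subset of the product $[0,\infty)^{\mathcal P}$ defined by
\[
\eta(\ov\gamma)=\eta(\gamma),\qquad \eta(\gamma)=\sum_{e\,:\,\gamma e\in\mathcal P}\eta(\gamma e).
\]
Let $\|\eta\|$ be the sum of $\eta(e)$ over the unoriented edges $e$ of $H$. Then $\eta(\gamma)\leq\|\eta\|$ for all $\gamma\in\mathcal P$. So $\{\|\eta\|=1\}$ is compact, and we may identify it with $\prc$.

For $\gamma\in\mathcal P$ and a path or circuit $\sigma$, let $(\gamma,\sigma)$ be the total number of occurrences of $\gamma$ and $\ov\gamma$ in $\sigma$. A conjugacy class $\alpha$ not carried by $\ffa$ defines a relative current by $\eta_\alpha(\gamma)=(\gamma,\alpha)$. We have $\|\eta_\alpha\|=\|\alpha\|$, $\eta_{\alpha^k}=k\eta_\alpha$ and $\Phi\eta_\alpha=\eta_{\Phi(\alpha)}$.

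\begin{lemma}\label{L:count}
Let $\gamma\in\mathcal P$ have $g$ edges in all, and let $\sigma$ be a path or circuit. Then $(\gamma,\sigma)\leq\|\sigma\|$. If $\sigma$ is a concatenation, in any order, of paths $\sigma_1,\dots,\sigma_j$ and any number of paths in $K$, then
\[
0\leq(\gamma,\sigma)-\sum_{i=1}^j(\gamma,\sigma_i)\leq 2gj .
\]
\end{lemma}
\begin{proof}
Mark an edge of $\gamma$ that lies in $H$. An occurrence is determined by the position of the marked edge, which gives the first claim. The marked edge lies in some $\sigma_i$, so an occurrence is either contained in $\sigma_i$ or passes through one of its endpoints. At most $g$ occurrences pass through a given endpoint.
\end{proof}

\subsection{Separable conjugacy classes}
A conjugacy class not carried by $\ffa$ is \emph{$\ffa$-separable} if it is carried by a non-trivial free factor system containing $\ffa$. The space $\mrc$ is the closure in $\prc$ of the points $[\eta_\alpha]$ with $\alpha$ $\ffa$-separable. It is compact and invariant under $\Out(\free,\ffa)$.

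It is also infinite. Take a basis element $a$ of $A_1$. Take a basis element $x$ of $A_0$ if $A_0\neq1$, and of $A_2$ otherwise, in which case $p\geq3$. The classes of $xa^j$, $j\geq1$, are $\ffa$-separable, and their currents have disjoint supports.

The \emph{Whitehead graph} of a finite set of conjugacy classes, with respect to a basis of $\free$, has the basis elements and their inverses as vertices. It has an edge from $x^{-1}$ to $y$ whenever $xy$ occurs in one of the cyclic words.

\begin{theorem}[Whitehead, Stallings {\cite[Section 2]{Sta}}]\label{T:Wh}
A finite set of conjugacy classes is carried by no free factor system other than $\{[\free]\}$ if and only if, in some basis, its Whitehead graph is connected and has no cut vertex.
\end{theorem}

\begin{lemma}\label{L:power}
Let $c$ be a cyclically reduced closed path in $G$ that is carried by no non-trivial free factor system containing $\ffa$. Then for some $B$, no $\ffa$-separable circuit has $c^B$ or its reverse as a subpath.
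\end{lemma}
\begin{proof}
By Section~\ref{S:ffs} and Theorem~\ref{T:Wh}, there is a basis in which the Whitehead graph of $\mathcal C\cup\{c\}$ is connected and has no cut vertex. Let $w$ be a cyclically reduced word for $c$ in this basis. Apply Lemma~\ref{L:BCC} to a marking-preserving map from $G$ to the rose of the basis. If $B$ is large and a circuit $\alpha$ contains $c^B$ or its reverse, then the periodic word of $\alpha$ contains $w^{2}$ or $w^{-2}$. The Whitehead graph of $\mathcal C\cup\{\alpha\}$ then contains that of $\mathcal C\cup\{c\}$ and has the same vertices. So it too is connected with no cut vertex, and $\alpha$ is not $\ffa$-separable.
\end{proof}

\section{Stable and unstable relative currents}

\begin{lemma}\label{L:stable}
There is $\eta^+\in\rc$ with $\|\eta^+\|=1$ and $\Psi\eta^+=\lambda\eta^+$ such that, for every $\gamma\in\mathcal P$ and every edge $e$ of $H$,
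\[
\lim_{m\to\infty}\frac{(\gamma,[\phi^m(e)])}{\|[\phi^m(e)]\|}=\eta^+(\gamma).
\]
\end{lemma}
\begin{proof}
By the Perron-Frobenius theorem, $(M/\lambda)^m$ converges to a positive matrix $P$ of rank one. The vector of lengths of the $m$-tiles is $M^m\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. So $\lambda^{-m}\|[\phi^m(e)]\|\to u_e>0$, where $u=P\mathbf 1$.

Fix $\gamma$ and let $v_m$ be the vector with entries $(\gamma,[\phi^m(e)])$. The tile $[\phi^{m+1}(e)]$ is a concatenation of paths in $K$ and of one $m$-tile for each edge of $H$ in $\phi(e)$. By Lemma~\ref{L:count}, the vectors $r_m=v_{m+1}-Mv_m$ are bounded. Dominated convergence gives
\[
\frac{v_m}{\lambda^m}=\Bigl(\frac M\lambda\Bigr)^{m}v_0+\sum_{i<m}\Bigl(\frac M\lambda\Bigr)^{m-1-i}\frac{r_i}{\lambda^{i+1}}
\;\longrightarrow\;P\Bigl(v_0+\sum_{i\geq0}\frac{r_i}{\lambda^{i+1}}\Bigr).
\]
The limit is a multiple of $u$, and we define $\eta^+(\gamma)$ to be the coefficient. This proves the limit formula, which in turn shows that the values of $\eta^+$ on the edges of $H$ sum to $1$.

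A long enough tile has a subpath $e\delta e$ with $e$ an oriented edge of $H$, and this subpath splits into edges of $H$ and paths in $K$. Let $\beta$ be the circuit $e\delta$. Then $\Psi^m(\beta)$ is a concatenation of paths in $K$ and of one $m$-tile for each edge of $H$ in $\beta$. By Lemma~\ref{L:count}, $\lambda^{-m}\Psi^m\eta_\beta$ converges in every coordinate to a fixed positive multiple of $\eta^+$. Hence $\eta^+$ is a relative current, and $\Psi\eta^+=\lambda\eta^+$ by continuity.
\end{proof}

We call $\eta^+$ the \emph{stable current}. The inverse $\Phi^{-1}$ is also fully irreducible relative to $\ffa$, so Facts~\ref{F:CT} give a representative of $\Psi^{-1}$ on a graph $G'$, with its own length $\|\cdot\|'$ and eigenvalue $\lambda'>1$. Its stable current is the \emph{unstable current} $\eta^-$. Since $\Psi\eta^-=\eta^-/\lambda'$, the points $[\eta^+]$ and $[\eta^-]$ are distinct.

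\section{Splittings and Nielsen paths}

Infinitely many paths have $\|\sigma\|\leq k$, because their subpaths in $K$ can be arbitrarily long. The exponent in Facts~\ref{F:CT}(4) can nevertheless be chosen uniformly for them.

\begin{lemma}\label{L:uniform}
For every $k$ there is $d=d(k)$ such that $[\phi^n(\sigma)]$ is $H$-split whenever $\|\sigma\|\leq k$ and $n\geq d$.
\end{lemma}
\begin{proof}
Tiles and copies of $\rho$ begin and end with edges of $H$. So an $H$-split path remains $H$-split when its maximal initial or terminal subpath in $K$ is deleted. In the other direction we have:
\begin{itemize}
\item[$(*)$] A path $\tau_1\kappa\tau_2$ is $H$-split if $\kappa$ is a non-trivial path in $K$ and each $\tau_i$ is either trivial or an $H$-split path whose edge next to $\kappa$ lies in $H$.
\end{itemize}
Indeed, edges of $H$ do not cancel against edges of $K$, and if both $\tau_i$ are non-trivial then no tightened iterate of $\kappa$ is trivial, by Facts~\ref{F:CT}(2). These two observations reduce the lemma to paths $\sigma$ that begin and end with edges of $H$.

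We use induction on $k$, with $d(0)=0$. Put $d=d(k-1)$. By Lemma~\ref{L:BCC} there is $L$ such that, if $\kappa$ is a subpath of $\sigma$ with more than $L$ edges, then some edge of $[\phi^d(\kappa)]$ survives in $[\phi^d(\sigma)]$.

Suppose that $\sigma=\sigma_1\kappa\sigma_2$, where $\kappa\subset K$ has more than $L$ edges. Then $\|\sigma_i\|\leq k-1$, so both $[\phi^d(\sigma_i)]$ are $H$-split. When we tighten $[\phi^d(\sigma_1)][\phi^d(\kappa)][\phi^d(\sigma_2)]$, part of the middle factor survives, so only edges of $K$ cancel. Thus $[\phi^d(\sigma)]$ is $H$-split by $(*)$.

The remaining paths $\sigma$ have at most $k(L+1)$ edges. There are finitely many of them, and we apply Facts~\ref{F:CT}(4) to each.
\end{proof}

\begin{lemma}\label{L:runs}
There is $B$ with the following property. If a subpath of an $\ffa$-separable circuit is a concatenation of paths in $K$ and copies of $\rho$ and $\ov\rho$, then there are at most $B$ such copies.
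\end{lemma}
\begin{proof}
Discard trivial terms, and orient $\rho$ so that it starts at a vertex $x\notin K$.

Suppose that $\rho$ is not closed. Two terms meeting at $x$ would form $\ov\rho\rho$, which is not reduced. So each copy of $\rho$ or $\ov\rho$ is the first or the last term, and $B=2$ works.

Suppose that $\rho$ is closed. A concatenation that uses $\rho$ or $\ov\rho$ is then a power of one of them. The loop $\rho$ is a circuit crossing $H$, so its conjugacy class is not carried by $\ffa$, and it is fixed by $\Psi$. The smallest free factor system that carries it and contains $\ffa$ is therefore $\Psi$-invariant and different from $\ffa$. By full irreducibility this system is $\{[\free]\}$, and Lemma~\ref{L:power} applies with $c=\rho$.
\end{proof}

\section{North-south dynamics}

\begin{proposition}\label{P:main}
For every $\gamma\in\mathcal P$ and $\epsilon>0$ there is $n_0$ such that \eqref{E:main} holds for all $n\geq n_0$.
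\end{proposition}
\begin{proof}
Both sides of \eqref{E:main} are continuous and homogeneous in $\eta$, so we may assume that $\eta=\eta_\alpha$ with $\alpha$ $\ffa$-separable. For a path or circuit $\sigma$ put
\[
D(\sigma)=\bigl|\,(\gamma,\sigma)-\eta^+(\gamma)\|\sigma\|\,\bigr| .
\]
Since $(\gamma,\sigma)\leq\|\sigma\|$ and $\eta^+(\gamma)\leq1$, we have $D(\sigma)\leq\|\sigma\|$. We must show that the circuit $\beta=\Psi^n(\alpha)$ satisfies $D(\beta)\leq\epsilon\|\beta\|+\epsilon\|\alpha\|$.

\emph{Constants.} Let $g$ be the number of edges of $\gamma$, take $B$ from Lemma~\ref{L:runs}, and put $C=2g+B(2g+\|\rho\|)$. By Lemma~\ref{L:stable}, and because the lengths of tiles tend to infinity, there is $m$ such that
\[
D(\tau)+C\leq\epsilon\|\tau\|\qquad\text{for every $m$-tile }\tau .
\]
Let $L$ bound the lengths of $\rho$ and of the $m$-tiles. Choose $k$ with $2(L+C)\leq\epsilon k$, and put $n_0=d(k)+m$. None of these constants depends on $\alpha$.

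\emph{Cutting.} Replacing $\alpha$ by $\alpha^k$ multiplies both sides by $k$, so we may assume that $k$ divides $\|\alpha\|$. Cut $\alpha$ into $\|\alpha\|/k$ paths $\sigma_i$ of length $k$. Let $n\geq n_0$. By Lemma~\ref{L:uniform}, $[\phi^{n-m}(\sigma_i)]$ is $H$-split. Hence $[\phi^n(\sigma_i)]$ is a concatenation of $m$-tiles, copies of $\rho$ and $\ov\rho$, and paths in $K$.

We obtain $\beta$ by tightening the cyclic concatenation of the reduced paths $[\phi^n(\sigma_i)]$. What survives of each one is a subpath, possibly trivial, so at most two of its terms survive only in part. Thus $\beta$ is a concatenation of paths in $K$ and of
\begin{itemize}
\item whole $m$-tiles $\tau_1,\dots,\tau_t$;
\item $s\leq 2\|\alpha\|/k$ \emph{fragments}, each of length at most $L$;
\item $r$ whole copies of $\rho$ and $\ov\rho$.
\end{itemize}
The circuit $\beta$ is $\ffa$-separable. Applying Lemma~\ref{L:runs} to the arcs between consecutive tiles or fragments gives $r\leq B(t+s)$. (If $t+s=0$, apply it to subpaths that wind many times around $\beta$.)

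\emph{Counting.} Length is additive, so Lemma~\ref{L:count} gives
\begin{align*}
D(\beta)&\leq\sum_{j=1}^tD(\tau_j)+sL+r\|\rho\|+2g(t+s+r)\\
&\leq\sum_{j=1}^t\bigl(D(\tau_j)+C\bigr)+s(L+C)\;\leq\;\epsilon\|\beta\|+\epsilon\|\alpha\| .\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{C:near}
Let $U$ be a neighborhood of $[\eta^+]$ in $\prc$ and let $c>0$. For all large $n$, every $[\eta]\in\mrc$ with $\|\Psi^n\eta\|\geq c\|\eta\|$ satisfies $\Psi^n[\eta]\in U$.
\end{corollary}
\begin{proof}
Divide \eqref{E:main} by $\|\Psi^n\eta\|$. The $\gamma$-coordinates of $\Psi^n\eta/\|\Psi^n\eta\|$ and $\eta^+$ then differ by at most $\epsilon(1+1/c)$. To lie in $U$ it suffices that finitely many of these differences be small.
\end{proof}

\begin{proof}[Proof of Theorem A]
The ratio $\|\cdot\|'/\|\cdot\|$ is continuous and positive on the compact space $\prc$, so it lies between $R^{-1}$ and $R$ for some $R\geq1$. Let $U$ and $V$ be neighborhoods of $[\eta^+]$ and $[\eta^-]$. Take $n$ large enough for Corollary~\ref{C:near} to apply to $\Psi$ and $U$ with $c=1$, and to $\Psi^{-1}$ and $V$ with $c=R^{-2}$.

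Let $[\eta]\in\mrc$ and $\mu=\Psi^n\eta$. If $\|\mu\|\geq\|\eta\|$, then $[\mu]\in U$. Otherwise $\|\Psi^{-n}\mu\|'=\|\eta\|'\geq R^{-2}\|\mu\|'$, and so $[\eta]=\Psi^{-n}[\mu]\in V$. Thus for all large $n$,
\begin{equation}\label{E:NS}
\Psi^n\bigl(\mrc\setminus V\bigr)\subset U
\qquad\text{and}\qquad
\Psi^{-n}\bigl(\mrc\setminus U\bigr)\subset V .
\end{equation}

It remains to pass from $\Psi=\Phi^q$ to $\Phi$. Since $\mrc$ is infinite, it has a point $z$ such that neither $z$ nor $\Phi z$ is $[\eta^-]$. By \eqref{E:NS}, both $\Psi^nz$ and $\Phi\Psi^nz=\Psi^n\Phi z$ converge to $[\eta^+]$. Hence $[\eta^+]$ belongs to $\mrc$ and is fixed by $\Phi$. By symmetry the same holds for $[\eta^-]$.

Let $Q\subset\mrc\setminus\{[\eta^-]\}$ be compact. The set $Q'=Q\cup\Phi Q\cup\dots\cup\Phi^{q-1}Q$ is compact and misses $[\eta^-]$, so we may take $V$ to be its complement. Then \eqref{E:NS} gives $\Phi^{qn+j}Q\subset\Psi^nQ'\subset U$ for $0\leq j<q$ and all large $n$. The argument for $\Phi^{-1}$ is symmetric. In particular $\Phi$ has no fixed points other than the two distinct points $[\eta^\pm]$.
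\end{proof}

\begin{remark}
Separability was needed only to handle a closed $\rho$ in Lemma~\ref{L:runs}. That case does not arise if every $\Phi$-periodic conjugacy class is carried by $\ffa$. The proof then works on the closure of all the points $[\eta_\alpha]$, which is $\prc$ by \cite[Section 3.5]{Gup}. With $K$ empty, the same argument proves Martin's theorem on atoroidal fully irreducible elements.
\end{remark}

\end{document}
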